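\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\J{\mathbb J}
\newcommand\cB{\mathcal B}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\Gr{\mathcal Gr}
\newcommand\fa{\mathfrak a}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde S}
\newcommand\SW{{^S\tilde W}}
\newcommand\SAdm{{^S\mathrm{Adm}}}
\newcommand\ld{\lambda}
\newcommand\om{\omega}
\newcommand\vp{\varpi}
\newcommand\vph{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\pc{\preceq}
\newcommand\hf{\tfrac12}
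\newcommand\qt{\tfrac14}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{The Ekedahl-Oort Stratification and the $\J$-Stratification for Unramified Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every unramified adjoint group, we determine the cocharacters for which the $\J$-stratification of the basic affine Deligne-Lusztig variety refines the Ekedahl-Oort stratification.
This extends Shimada's classification for superbasic elements of $\GL_n$.
We also classify the pairs of positive Coxeter type.
Shimada proved that the two conditions are equivalent in the superbasic case.
In general, each of the two implications has essentially one counterexample.
\end{abstract}

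\section{Introduction}
\label{introduction}
Basic affine Deligne-Lusztig varieties are group-theoretic models for the basic loci of Shimura varieties.
They carry two decompositions of different origin.
The Ekedahl-Oort stratification records the truncated Frobenius at a point, and the $\J$-stratification records the position of the point relative to the rational structure.

Fix a non-archimedean local field $F$ with residue field $\F_q$ and uniformizer $\vp$.
Write $L$ for its completed maximal unramified extension, $\cO\subset L$ for the ring of integers, and $\sigma$ for the Frobenius.
Let $T\subset B\subset G$ be a maximal torus, a Borel subgroup and a reductive group over the integers of $F$, and put $K=G(\cO)$.
For a dominant cocharacter $\mu$, let $\tau$ be the element of length $0$ in the $\mu$-admissible subset of the Iwahori-Weyl group $\tW$.
We study
$$X_{\pc\mu}(\tau)=\{gK\in G(L)/K\mid g^{-1}\tau\sigma(g)\in K\vp^{\mu'}K\text{ for some dominant }\mu'\pc\mu\}.$$
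Its Ekedahl-Oort strata are indexed by a finite set $\SAdm(\mu)\subset\tW$.
Let $\J$ be the $\sigma$-centralizer of $\tau$.
Following Chen and Viehmann \cite{CV}, two points lie in the same $\J$-stratum if they have the same position relative to $jK$ for every $j\in\J$.

G\"ortz \cite{Gortz} proved that the $\J$-stratification refines the Ekedahl-Oort stratification in the cases of Coxeter type of \cite{GH}.
Shimada \cite[Theorem 7.2]{Sh1} classified the cases of refinement when $G=\GL_n$ and $\tau$ is superbasic.
He characterized them by a Coxeter condition on length positive elements, and proposed to study that condition for general $G$.
In \cite{Sh2} he classified it for $\GL_n$ and arbitrary $\tau$, and showed that it implies refinement there.
Schremmer and Viehmann \cite{SV} established a condition of the same kind for almost all pairs $(G,\mu)$ of depth less than $2$.
Two related questions have also been settled.
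The minuscule cases in which all $\J$-strata have parahoric stabilizers are determined in \cite{Sh3}, and by \cite{BTJ} the weak Bruhat-Tits stratification equals the $\J$-stratification only in the cases of Coxeter type.

In this paper we classify both of Shimada's conditions, with no restriction on the type of $G$, on $\mu$ or on $\tau$.
An adjoint group is a product of groups $\Res_{F'/F}G'$ with $F'/F$ unramified and $G'$ absolutely simple, and it suffices to treat one factor.
Then $\mu$ is a tuple of cocharacters of $G'$.
We denote its non-zero components by $\mu_1,\ldots,\mu_d$, and the fundamental coweights of $G'$, in Bourbaki's numbering, by $\om_i$.

\begin{theo}[See Theorem \ref{main theo}]
\label{main thm}
Let $G=\Res_{F'/F}G'$ be as above and let $\mu\neq0$.
Consider the following assertions.
\begin{enumerate}[(i)]
\item Every $\J$-stratum of $X_{\pc\mu}(\tau)$ lies in one Ekedahl-Oort stratum.
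\item Every $w\in\SAdm(\mu)$ with non-empty stratum is a $\sigma$-Coxeter element of a finite parabolic subgroup or has positive Coxeter part (\S\ref{LP}).
\item Up to the order of the $\mu_i$ and an automorphism of $G'$, we are in one of the following cases.
\begin{enumerate}[(a)]
\item $G'=\PGL_n$ and $(\mu_1,\ldots,\mu_d)$ is one of
\begin{align*}
&\om_1,\ \ \om_2,\ \ 2\om_1,\ \ \om_1+\om_{n-1},\ \ \om_2+\om_{n-1},\ \ 2\om_1+\om_{n-1}&&(n\geq3),\\
&(\om_1,\om_1),\ \ (\om_1,\om_{n-1}),\ \ (\om_1,\om_1,\om_{n-1})&&(n\geq2),\\
&(\om_2,\om_{n-1}),\ \ (2\om_1,\om_{n-1}),\ \ (\om_1+\om_{n-1},\om_1)&&(n\geq3),\\
&\om_3&&(n=6,7,8),\\
&3\om_1&&(n=3,4,5),\\
&\om_1+\om_2,\ \ (\om_2,\om_1)&&(n=5),\\
&4\om_1,\ \ 5\om_1,\ \ 3\om_1+\om_2,\ \ (3\om_1,\om_2)&&(n=3),\\
&k\om_1,\ \ (k\om_1,\om_1)\ \text{ with }k\geq1&&(n=2).
\end{align*}
\item $d=1$ and $(G',\mu_1)$ is $({^2A_{n-1}},\om_1)$, $({^2A_3},\om_2)$, $(B_n,\om_1)$, $(C_n,\om_1)$, $(C_2,\om_2)$, $(D_n,\om_1)$ or $({^2D_n},\om_1)$.
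\item $d=1$ and $(G',\mu_1)$ is $(C_3,\om_3)$, $({^2D_4},\om_4)$, $(D_5,\om_5)$ or $(G_2,\om_2)$.
\end{enumerate}
\end{enumerate}
Then (i) and (iii) are equivalent.
They are equivalent to (ii) with exactly two exceptions up to automorphisms, both with $d=1$.
The pair $(D_5,\om_5)$ satisfies (i) but not (ii), and the pair $({^2A_2},\om_1+\om_2)$ satisfies (ii) but not (i).
\end{theo}

The first alternative in (ii) is there to include the cases of Coxeter type.
For superbasic $\tau\in\GL_n(L)$ it only applies to $w=\tau$, so (ii) is then the condition of \cite{Sh1}.
The cocharacters $5\om_1$ and $5\om_2$ of $\GL_3$ are missing from the lists in the arXiv versions of \cite{Sh1} and \cite{Sh2}; see Remark \ref{five}.
The theorem applies unchanged to groups such as $\GL_n$ and $\mathrm{GSp}_{2n}$; see Remark \ref{nonadjoint}.

Semi-modules do not describe the $\J$-strata outside the superbasic case.
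Instead we view a point $y$ as a vertex of the Bruhat-Tits building over $L$, and use the vector-valued distance $\beta(y)$ from $y$ to the building of $\J$.
The types of semi-modules are replaced by {\it polygons}, which are finite orbits of the origin under elements $w\sigma$.
The classification rests on the following criterion, whose proof is uniform in $G$.
The fine $\J$-stratification is recalled in \S\ref{J-str}, and valleys are defined in \S\ref{polygons}.

\begin{theo}[See Theorem \ref{criterion}]
\label{main thm2}
The following are equivalent.
\begin{enumerate}[(1)]
\item The fine $\J$-stratification of $X_{\pc\mu}(\tau)$ refines the Ekedahl-Oort stratification.
\item The Ekedahl-Oort stratum of $y\in X_{\pc\mu}(\tau)$ depends only on $\beta(y)$.
\item No polygon for $\mu$ has a valley, and polygons with conjugate barycenters are conjugate.
\end{enumerate}
\end{theo}

The paper is arranged in the following way.
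We fix notation and recall the two stratifications in \S\ref{preliminaries}.
In \S\ref{distance} we relate $\beta$ to the $\J$-stratification.
In \S\ref{polygons} we prove Theorem \ref{main thm2}, and show that condition (ii) also excludes valleys.
We search for valleys in \S\ref{type A} and \S\ref{other types}, and finish the proof of Theorem \ref{main thm} in \S\ref{comparison}.

\section{Preliminaries}
\label{preliminaries}
From now on $G$ is adjoint and simple over $F$.
We identify varieties with their $\overline\F_q$-points, and work with perfect schemes in mixed characteristic.

\subsection{Notation}
Write $\tW=X_*(T)\rtimes W_0=W_a\rtimes\Omega$, where $W_0$ and $W_a$ are the finite and affine Weyl groups, with simple reflections $S\subset\tS$.
For $M\subseteq\tS$, a left superscript $M$ denotes the elements of minimal length in their left $W_M$-cosets.
If $W_M$ is finite, $w_M$ is its longest element.
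Let $\Wt(\mu)$ be the set of cocharacters whose dominant conjugate is $\pc\mu$.

Let $\cB$ be the building of $G$ over $L$, with its CAT(0) metric and standard apartment $V=X_*(T)_\R$.
The element $\vp^\ld$ translates $V$ by $\ld$, and $K$ is the stabilizer of $0$, so $\Gr=G(L)/K$ is a set of vertices.
Let $\fa$ be the dominant alcove at $0$ and $I$ its Iwahori subgroup.
An affine root $a$ is a function on $V$, with reflection $s_a$ and root subgroup $U_a$ fixing $\{a\geq0\}$.
Put $\Phi_M=\{a\mid s_a\in W_M\}$.
For $y\in\Gr$ and $x\in\cB$, let $\inv(y,x)$ be the dominant $\nu\in V$ such that $(y,x)\in G(L)\cdot(0,\nu)$.
The Weyl distance between two alcoves is $\delta(C,C')\in W_a$.

Set $\psi=\tau\sigma$.
It acts on $\cB$, $G(L)$, $W_a$ and $\tS$, and $\J=G(L)^\psi$.
Objects preserved by $\psi$ are called {\it rational}.
Let $G^0\subseteq G(L)$ be generated by the parahoric subgroups, and put $\J^0=\J\cap G^0$ and $\Gr^0=G^0\cdot0$.
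The closed convex set $\cB^\psi$ is covered by the closures of the rational alcoves, and $\J^0$ permutes these alcoves transitively.

For $v\in W_a$, let $\supp(v)$ be the smallest $\psi$-stable $M\subseteq\tS$ with $v\in W_M$.
If $M\neq\tS$, then $W_M$ is finite.
In this case we call $v$ a {\it Coxeter element} (of $W_M$), and $v\tau$ a $\sigma$-Coxeter element, if $\ell(v)$ is the number of $\psi$-orbits in $M$.
Then $v\psi$ has the same fixed points in $V$ as the group $\la W_M,\psi\ra$.
The $F$-rank $r$ of $\J$ is the number of orbits in a maximal proper $\psi$-stable $M$.
An affine map of $V$ is {\it elliptic} if it has exactly one fixed point.

\begin{lemm}
\label{fold}
Let $x,x',w\in W_a$ with $IwI\subseteq Ix^{-1}Ix'I$.
Then $w\geq x^{-1}x'$.
If $w\neq x^{-1}x'$, then $w\geq x^{-1}s_ax'$ for some $a$ whose wall separates $\fa$ from both $x\fa$ and $x'\fa$.
\end{lemm}
\begin{proof}
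The first statement is standard.
For the second, write $x=sx_1>x_1$ with $s\in\tS$, and use induction on $\ell(x)$.
If $IwI\subseteq Ix_1^{-1}Isx'I$, induction gives a wall different from that of $s$, and we take its image under $s$.
Otherwise $sx'<x'$ and $IwI\subseteq Ix_1^{-1}Ix'I$.
Then $w\geq x^{-1}sx'$, and we take the wall of $s$.
\end{proof}

\subsection{Affine Deligne-Lusztig Varieties}
For $w\in\tW$ put $X_w(\tau)=\{gI\mid g^{-1}\tau\sigma(g)\in IwI\}$.
The images of the $X_w(\tau)$ with $w\in\SW$ partition $\Gr$.
We say that $y$ has {\it type} $w$ if it lies in the image of $X_w(\tau)$.
For $y\in\Gr^0$, this means that $\delta(C,\psi C)\tau=w$ for some alcove $C$ at $y$.
The variety $X=X_{\pc\mu}(\tau)=\{y\mid\inv(y,\psi y)\pc\mu\}$ consists of the points whose type lies in
$$\SAdm(\mu)=\{w\in\SW\mid w0\in\Wt(\mu)\}.$$
The partition of $X$ by type is the Ekedahl-Oort stratification \cite[\S3]{GH}.
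Since $X=\J\cdot X^0$ with $X^0=X\cap\Gr^0$, it is enough to consider $X^0$.
We use three known facts, where $K_1$ is the kernel of $K\to G(\overline\F_q)$.
\begin{enumerate}[(E1)]
\item The points $g0$ and $g'0$ have the same type if and only if the $K_1$-double cosets of $g^{-1}\tau\sigma(g)$ and $g'^{-1}\tau\sigma(g')$ are $\sigma$-conjugate under $K$ \cite[Theorem 1.1]{Viehmann}.
\item Every $x\in\tW$ is $\sigma$-conjugate under $W_0$ to an element $uw$, where $w\in\SW$, and $u\in W_0$ fixes all the points $(w\sigma)^k0$.
Lifts of $x$ are $\sigma$-conjugate under $K$ to elements of $IwI$.
So are all elements of $IxI$, if $x$ has minimal length among its $\sigma$-conjugates under $W_0$.
See \cite[\S3]{He07} and \cite[\S3]{GH}.
\item Let $\bar G$ be a reductive group with Frobenius $\psi$ and Weyl group $W$, and let $\bar Q$ be a parabolic subgroup of type $Q$.
There is a unique $v\in{^QW}$ such that $\bar Q$ contains a Borel subgroup in the Deligne-Lusztig variety $X(v)$.
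The parabolic subgroups with the same $v$ are the $g\bar Qg^{-1}$ with $g^{-1}\psi(g)$ in the unipotent radical of $\bar Q$.
They form a {\it fine Deligne-Lusztig variety} of dimension $\ell(v)$, whose boundary is a union of such varieties of smaller dimension.
See \cite{Bedard}, \cite{He09} and \cite[\S5--7]{PWZ}.
\end{enumerate}

\subsection{The $\J$-Stratification}
\label{J-str}
The $\J$-stratum of $y$ is given by the function $j\mapsto\inv(j0,y)$ on $\J$.
For $y\in\Gr^0$ and an alcove $C=g\fa$ with $g\in G^0$, let $\pos(C,y)$ be the point $\ld\in W_a0$ with $g^{-1}y\in I\ld$.
The {\it fine $\J$-stratum} of $y$ is given by the function $C\mapsto\pos(C,y)$ on rational alcoves (cf.\ \cite{Sh3}).
By \cite[Theorem 2.10]{Gortz}, a bounded subset of $\Gr$ meets only finitely many fine strata, and they are locally closed.

Every $\J$-stratum is a union of fine strata.
The two notions agree if $G'=\PGL_n$.
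Indeed, in each factor $\J$ then permutes the vertices of $\fa$ transitively, and the position of a lattice relative to a lattice chain is determined by its positions relative to the members of the chain.

\subsection{Length Positive Elements}
\label{LP}
Write $w\in\SW$ as $\vp^\ld\bar w$ with $\ld$ dominant and $\bar w\in W_0$.
Let $\delta^+$ be the indicator function of the positive roots, and set
$$\LP(w)=\{v\in W_0\mid\la\bar wv\alpha,\ld\ra+\delta^+(v\alpha)-\delta^+(\bar wv\alpha)\geq0\text{ for all }\alpha>0\}.$$
We say that $w$ has {\it positive Coxeter part} if, for some $v\in\LP(w)$, the element $\sigma^{-1}(v)^{-1}\bar wv$ is a $\sigma$-Coxeter element of $W_0$, that is, a product of one reflection from each $\sigma$-orbit in $S$.
This holds if $\bar w$ is such an element, because $\bar w^{-1}\in\LP(w)$.

If $w\in W_a\tau$ has positive Coxeter part, then $w\sigma$ is elliptic, and $\dim X_w(\tau)=(\ell(w)+r)/2$ by the dimension formula of \cite{SSY}.
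If $w$ is a $\sigma$-Coxeter element of a finite parabolic subgroup, then $\dim X_w(\tau)=\ell(w)\le r$.
Thus condition (ii) of Theorem \ref{main thm} implies
\begin{equation}
\label{dim}
2\dim X_w(\tau)\le\ell(w)+r\qquad\text{for all }w\in\SAdm(\mu).
\end{equation}

\section{The Distance to the Rational Building}
\label{distance}
\subsection{The Invariant $\beta$}
\label{setup}
For $y\in\Gr$, let $p(y)$ be the point of $\cB^\psi$ nearest to $y$, and put
$$\beta(y)=\inv(y,p(y)).$$
By convexity, $p(y)$ is the only local minimum on $\cB^\psi$ of the distance to $y$.
The fine stratum of $y$ determines $p(y)$ and $\beta(y)$.

Let $y\in\Gr^0$.
After moving $y$ by $\J^0$, we may assume that $p=p(y)$ lies in $\bar\fa$.
We then use the following notation.
\begin{itemize}
\item $P$ is the parahoric subgroup of $p$, $\bar G$ is its reductive quotient, and $M=\{s\in\tS\mid sp=p\}$.
\item $\ld$ is the point of $Py\cap V$ on which the simple roots of $M$ are non-negative, and $Q=\{s\in M\mid s\ld=\ld\}$.
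\item $M'$ is the smallest $\psi$-stable union of connected components of $M$ that contains $M\setminus Q$.
\item $z\in{^MW_a}$ is the shortest element with $z0=\ld$.
The walls between $\fa$ and $z\fa$ are those that strictly separate $p$ from $\ld$.
\end{itemize}
All of these, and $p$ itself, depend only on $\beta(y)$.
The image in $\bar G$ of the stabilizer of $y$ in $P$ is a parabolic subgroup of type $Q$, which we call the {\it direction} of $y$.
Its Borel subgroups correspond to the alcoves $g\fa$ with $g\in P$ and $g\ld=y$.

\begin{lemm}
\label{support}
The point $p$ is the orthogonal projection of $\ld$ to the fixed space of $\la W_{M'},\psi\ra$.
If $g\in P$, $g\ld=y$ and $v=\delta(g\fa,\psi(g\fa))$, then $\supp(v)\supseteq M'$.
Equality holds if $v\in{^QW_M}$.
\end{lemm}
\begin{proof}
The fixed points of $\la W_M,\psi\ra$ near $p$ are rational and fixed by $P$, so $\ld-p$ is orthogonal to this fixed space.
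It is also orthogonal to the coroots of $M\setminus M'\subseteq Q$.
This gives the first claim.

Suppose that an orbit $O\subseteq M'$ is not in $\supp(v)$.
Let $\zeta$ be the sum of the fundamental coweights of $\Phi_M$ indexed by $O$.
Then $g(p+\ve\zeta)$ is rational for small $\ve>0$.
It is closer to $y$ than $p$ is, because $\zeta$ has positive inner product with $\ld-p$.
This is a contradiction.
Finally, ${^QW_M}\subseteq W_{M'}$.
\end{proof}

\subsection{Moving a Point to a Generic $\J$-Stratum}
Steps 2 and 3 of the next proof are analogues of two results for minuscule $\mu$: Nie's irreducibility theorem for small cocharacters \cite{Nie}, and Shimada's uniqueness theorem for strata with parahoric stabilizer \cite{Sh3}.
Kempf's theorem is used as in Totaro's proof of the tensor product theorem \cite{Totaro}.

\begin{theo}
\label{generic}
If $y,y'\in\Gr^0$ and $\beta(y)=\beta(y')$, then some fine $\J$-stratum contains both a point of the same type as $y$ and a point of the same type as $y'$.
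\end{theo}
\begin{proof}
We move $y$, without changing its type, into a fine stratum that depends only on $p$ and $\ld$.
Let $\cL(g)=g^{-1}\psi(g)$ be the Lang map, and let $K_{y,1}$ be the conjugate of $K_1$ attached to $y$.
By (E1), the points $gy$ and $y$ have the same type whenever $\cL(g)\in K_{y,1}$.

{\it Step 1. We may assume that $\pos(C,y)=w_M\ld$ for every rational alcove $C$ at $p$.}
The group $P\cap K_{y,1}$ maps onto the unipotent radical of the direction of $y$.
By (E3) and Lang's theorem, we can therefore move this direction to any point of its fine Deligne-Lusztig variety, up to $\bar G^\psi$.
This variety is the image of some $X(v)$ with $\supp(v)=M'$.
The closure of $X(v)$ contains $X(c)$ for a Coxeter element $c$ of $W_{M'}$.
In the factors belonging to $M'$, a point of $X(c)$ is opposite to every rational Borel subgroup \cite[Corollary 2.5]{Lusztig}.
This is an open condition, so it holds at some point of $X(v)$.
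Moving $y$ there does not decrease its distance to any rational point near $p$, so $p(y)$ is unchanged.

{\it Step 2.}
Let $(P_\rho)_{\rho\geq0}$ be the Moy-Prasad filtration at $p$, and put $N=P_{0+}\cap K_{y,1}$.
{\it The set $Y=\{gy\mid g\in P_{0+},\ \cL(g)\in N\}$ is irreducible.}

We work modulo some $P_\rho\subseteq N$.
For $\rho>0$, let $N_\rho$ be the image of $N\cap P_\rho$ in the $\bar G$-module $V_\rho=P_\rho/P_{\rho+}$.
The segment from $p$ to $y$ defines a real cocharacter $\xi$ of $\bar G$.
An affine root $a$ with $a(y)\geq a(p)=\rho$ satisfies $U_a\subseteq N$.
Hence the subspace $N_\rho$ contains all $\xi$-weight spaces of non-negative weight.

We claim that no rational linear form $\chi\neq0$ on $V_\rho$ vanishes on $N_\rho$.
Otherwise all $\xi$-weights of $\chi$ are positive, so $\chi$ is unstable.
Its optimal destabilizing class $\zeta$ is unique \cite{Kempf}, and hence defines a rational segment starting at $p$.
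Represent $\zeta$ and $\xi$ in one maximal torus.
The real cocharacters of this torus for which all weights of $\chi$ are at least $1$ form a convex set.
It contains a positive multiple of $\xi$, and its shortest element is a positive multiple of $\zeta$.
So $\zeta$ and $\xi$ have positive inner product, and moving from $p$ along $\zeta$ decreases the distance to $y$.
This contradiction proves the claim.

Every non-trivial character of $V_\rho^\psi$ thus pushes the Lang covering of $N_\rho$ out to a non-trivial Artin-Schreier covering.
So the preimage of $N_\rho$ under the Lang map of $V_\rho$ is connected.
Let $\Gamma\subseteq P_{0+}^\psi$ be the stabilizer of the component of $\cL^{-1}(N)\cap P_{0+}$ through $1$.
Since $N\cap P_{\rho+}$ is connected, it follows that $\Gamma\cap P_\rho$ maps onto $V_\rho^\psi$ for every $\rho$.
Hence $\Gamma=P_{0+}^\psi$, and the \'etale covering $\cL^{-1}(N)\cap P_{0+}$ of $N$ is irreducible.

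{\it Step 3.}
One fine stratum contains a dense open subset of $Y$.
Let $f(C)$ be the value of $\pos(C,\cdot)$ on it.
{\it The function $f$ depends only on $p$ and $\ld$.}

Like $Y$, the function $f$ is invariant under $P_{0+}^\psi$.
On alcoves at $p$ it is given by Step 1.
Let $C$ be any other rational alcove, and let $C'$ be its projection to the residue of $p$.
The right descent set of $\delta(C',C)$ contains a $\psi$-orbit $O$.
Let $R$ be the residue of type $O$ containing $C$, and let $C_1\neq C$ be the projection of $C'$ to $R$.
No wall of $R$ passes through $p$.
So $P_{0+}$ contains the root subgroups of $R$ that are positive on $C_1$, and the rational alcoves of $R$ other than $C_1$ lie in one $P_{0+}^\psi$-orbit.
Thus $f$ is constant on them.

The diagram $O$ consists of $e$ copies of $A_1$ or of $A_2$.
Put $q'=q^e$.
In the first case $R$ has $q'+1$ rational alcoves, and at most $e$ of them fail to be opposite to a given alcove of $R$.
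In the second case the rational alcoves correspond to the $q'^3+1$ rational points of a Hermitian curve of degree $q'+1$, and at most $2e(q'+1)$ of them fail.
In both cases every alcove of $R$ is opposite to at least two rational ones.
Apply this to the projection to $R$ of an alcove at a generic point of $Y$.
We find that $f(C)$ is the element of $W_Of(C_1)$ on which the simple roots of $O$ are non-positive.
Induction on $\ell(\delta(C',C))$ finishes the proof.
\end{proof}

\section{Polygons}
\label{polygons}
\subsection{Polygons and Valleys}
\begin{defi}
Let $x\in\tW$ be such that $x0\in\Wt(\mu)$ and $\vph=x\sigma$ has finite order on $V$.
The periodic sequence $y_k=\vph^k0$ is called a {\it polygon} for $\mu$.
Let $p$ be its barycenter.
A {\it valley} of length $l\geq1$ is an affine root $a$ such that
$$a(p)\le0,\quad a(y_0)>0,\quad a(y_1)=\cdots=a(y_{l-1})=0,\quad a(y_l)>0,\quad s_ay_1\in\Wt(\mu).$$
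\end{defi}
We consider polygons up to conjugation by $W_0$.
Replacing $a$ by $a\circ\vph^k$, we may let a valley start at any index.
The last condition is automatic if $l\geq2$.
We will often use two observations.
\begin{enumerate}[(V1)]
\item A valley takes a negative value on the polygon.
So if the indices $k$ with $a(y_k)>0$ form one interval modulo the period, then $l=1$.
\item If $l=1$, then $|s_ay_1|>|y_1|$.
So $a$ does not belong to a factor in which $\mu$ is minuscule.
\end{enumerate}
If $v\psi$ has finite order, $\ld=z0$ with $v,z\in W_a$, and $v\psi\ld-\ld\in\Wt(\mu)$, then $z^{-1}v\psi z$ defines a polygon.
We call it the polygon of $(v\psi,\ld)$, and identify it with the orbit of $\ld$.

Let $\vph=x\sigma$ define a polygon.
Since $\vph$ has a fixed point, Lang's theorem gives $h\in G^0$ such that $h^{-1}\tau\sigma(h)$ is a lift of $x$.
We call $h0\in X^0$ a {\it special point} of the polygon.
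Two choices of $\vph$ for one polygon differ by an element of the connected group fixing the polygon.
So, again by Lang's theorem, the type of $h0$ depends only on the polygon.
By (E2), this identifies the conjugacy classes of polygons with the $w\in\SAdm(\mu)$ such that $w\sigma$ has finite order.
The nearest point projection $\cB\to hV$ commutes with $\psi$ and does not increase distances.
Hence $p(h0)$ lies in $hV$ and equals $hp$.
Thus $\beta(h0)$ is the dominant conjugate of the barycenter.

\begin{lemm}
\label{curve}
Let $y$ be a special point of a polygon with a valley.
There is an irreducible curve in $X^0\cap Py$ through $y$ whose general point $y'$ satisfies $\beta(y')=\beta(y)$ and has a type different from that of $y$.
\end{lemm}
\begin{proof}
Conjugating by $h$, we take $y=0$ and use a lift of $\vph$ as the Frobenius.
Let $n_t\in U_{-a}\subseteq P$ be the root element with parameter $t\in\overline\F_q$.
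Take the curve traced by $g0$, where $g$ runs through the component containing $1$ of the preimage of $\{n_t\}$ under the Lang map.
The pair $(g0,\vph)$ is conjugate to $(0,n_t\vph)$.
For $t\neq0$ we have $n_t\in U_as_aU_a$.
So if $a\geq0$ at $x,x'\in V$, then $(x,n_tx')$ is conjugate to $(x,s_ax')$.
In particular the curve lies in $X^0$.

There are finitely many rational alcoves at $p$.
By semicontinuity of relative positions, $y'$ is at least as far as $y$ from each of their points.
Hence $p(y')=p$ and $\beta(y')=\beta(y)$.

To compare types we use a metric version of B\'edard's iteration \cite{Bedard}.
Fix a small $\ve>0$.
For a Frobenius $\vph'$, put $x_0=0$, and let $x_{k+1}$ be the point at fraction $\ve$ of the segment from $0$ to $\vph'x_k$.
As $K_1$ fixes a neighborhood of $0$, (E1) shows that the distances from $0$ to the $\vph'x_k$ depend only on the type.
For $\vph'=\vph$, the point $\vph x_k$ is a convex combination of $y_1,\ldots,y_{k+1}$ with positive coefficients.
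It is fixed by $n_t$ for $k\le l-2$.
So $\vph$ and $n_t\vph$ give the same $x_{l-1}$.
Since $a$ is positive at $0$ and at $\vph x_{l-1}$, the distance from $0$ to $n_t\vph x_{l-1}$ is $|s_a\vph x_{l-1}|>|\vph x_{l-1}|$.
\end{proof}

\subsection{Cocharacters without Valleys}
We say that $\mu$ has {\it no valleys} if no polygon for $\mu$ has one.
This property passes to every $\mu'\pc\mu$.

\begin{lemm}
\label{Coxeter}
Assume that $\mu$ has no valleys.
Let $v\in W_a$ with $M=\supp(v)\neq\tS$.
Let $\ld\in W_a0$ be a point on which the simple roots of $M$ are non-negative, and put $Q=\{s\in M\mid s\ld=\ld\}$.
If $v\in{^QW_M}$ and $v\psi\ld-\ld\in\Wt(\mu)$, then $v$ is a Coxeter element.
If moreover $\mu$ is minuscule, then $v$ is the longest element of ${^QW_M}\cap W_QW_{\psi Q}$.
\end{lemm}
\begin{proof}
Consider a step $u<s_au$ in $W_M$, with $a$ positive on $\fa$ and of gradient $\alpha$.
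Then $a(\ld)\geq0$ and $a(u\psi\ld)\geq0$.
Put $\eta=u\psi\ld-\ld$.
The vector $s_au\psi\ld-\ld=\eta-a(u\psi\ld)\alpha^\vee$ is conjugate to $\eta+a(\ld)\alpha^\vee$.
So if it lies in $\Wt(\mu)$, then so does $\eta$.
The double coset $W_QuW_{\psi Q}$ changes only if both $a(\ld)$ and $a(u\psi\ld)$ are positive, and then the vector gets longer.

Choose a Coxeter element $c\le v$ of $W_M$ and a chain of such steps from $c$ to $v$.
Every root in $\Phi_M$ vanishes at the barycenter of the polygon of $(c\psi,\ld)$.
If the double coset first changes at $u\in u_1cW_{\psi Q}$ with $u_1\in W_Q$, then $a\circ u_1$ is a valley of length $1$ for this polygon.
Hence $v\in W_QcW_{\psi Q}$.

The size of $A(u)=\{a\in\Phi_M\mid a(\ld)>0\geq a(u\psi\ld)\}$ is constant on this double coset.
For $u\in{^QW_M}$, the set $A(u)$ contains every root that is positive on $\fa$ and negative on $u\fa$, so $\ell(u)\le|A(u)|$.
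Now let $a\in A(c)$ and $\vph=c\psi$.
As there is no valley, the first non-zero term $a(\vph^k\ld)$ with $k\geq1$ is negative.
So for some $0\le i<k$, the root $a\circ\vph^i$ is positive on $\fa$ and negative on $c\fa$.
We recover $a$ from $a\circ\vph^i$ by going back to the last non-zero term.
Thus $|A(c)|\le\ell(c)$.
It follows that $v=c$, and that $v$ is the longest element of ${^QW_M}$ in its double coset.
If $\mu$ is minuscule, a chain from $1$ to $v$ cannot change the double coset.
\end{proof}

\begin{prop}
\label{no valley}
Assume that $\mu$ has no valleys.
Then every $y\in X^0$ has the type of a polygon whose barycenter is conjugate to $\beta(y)$.
If $\mu$ is minuscule or $r=0$, this type depends only on $\beta(y)$.
\end{prop}
\begin{proof}
We use the notation of \S\ref{setup}.
By (E3), choose $g\in P$ with $g\ld=y$ and $v=\delta(g\fa,\psi(g\fa))\in{^QW_M}$.
Put $C=gz\fa$, which is an alcove at $y$, and $x=\delta(C,\psi C)$.
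Then $IxI\subseteq Iz^{-1}Iv\psi(z)I$ and $x\tau0\in\Wt(\mu)$.
Lemma \ref{fold} gives $v\psi\ld-\ld\in\Wt(\mu)$.
By Lemmas \ref{support} and \ref{Coxeter}, $v$ is a Coxeter element of $W_{M'}$, and the orbit of $\ld$ under $\vph=v\psi$ has barycenter $p$.

Suppose that $x\neq z^{-1}v\psi(z)$.
Lemma \ref{fold} gives a root $a$ with $s_a\vph\ld-\ld\in\Wt(\mu)$, which is negative on $\fa$ and positive on $z\fa$ and $\vph z\fa$.
By the definition of $z$ we have $a(p)<0<a(\ld)$, and then also $a(\vph\ld)>0$.
This is a valley.
Hence $x=z^{-1}v\psi(z)$.

Next we show that $x\tau$ has minimal length among its $\sigma$-conjugates under $W_0$.
These lengths count the walls between $D$ and $\vph D$, where $D$ runs through the alcoves of $V$ at $\ld$.
The walls through $p$ contribute $\ell(u^{-1}v\psi(u))\geq\ell(v)$ for some $u\in W_Q$, with $u=1$ for $D=z\fa$.
Each $\vph$-orbit of roots $a$ with $a(p)<0$ contributes the number of sign changes in the cyclic sequence $a(\vph^kD)$.
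The sign of $a(\vph^kD)$ is that of $a(\vph^k\ld)$ unless the latter is zero, and for $D=z\fa$ all zeros receive the negative sign.
No run of zeros lies between two positive terms, so this choice minimizes the number of sign changes.

By (E2), $y$ has the type of the polygon of $(v\psi,\ld)$.
If $r=0$, then $M=\emptyset$ and $v=1$.
If $\mu$ is minuscule, then Lemma \ref{Coxeter} determines $v$ from $M'$ and $\ld$.
\end{proof}

\begin{theo}
\label{criterion}
Assertions (1), (2) and (3) of Theorem \ref{main thm2} are equivalent.
If $\mu$ is minuscule or $r=0$, they hold if and only if $\mu$ has no valleys.
\end{theo}
\begin{proof}
Theorem \ref{generic} gives (1)$\Rightarrow$(2), and the converse holds because $\beta$ is constant on fine strata.
Special points and Lemma \ref{curve} give (2)$\Rightarrow$(3).
The rest is Proposition \ref{no valley}.
\end{proof}

\subsection{The Coxeter Condition}
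\begin{prop}
\label{ii}
If condition (ii) of Theorem \ref{main thm} holds, then $\mu$ has no valleys.
\end{prop}
\begin{proof}
Suppose that $a$ is a valley.
Let $y,y'$ be as in Lemma \ref{curve}, with types $w\neq w'$.

First assume that $w\sigma$ is not elliptic.
Then $w=c\tau$, where $c$ is a Coxeter element of some $W_N$ with $N$ not maximal.
The polygon lies in $W_N\bar\fa$, and $a$ takes both signs on it, so $a\in\Phi_N$.
The curve therefore lies in a partial flag variety of a rational parahoric subgroup of type $N$.
There the Ekedahl-Oort strata are the fine Deligne-Lusztig varieties.
By (E3), $w'=v'\tau$ with $v'\in W_N$ and $\ell(v')>\ell(c)$.
So $v'$ is not a Coxeter element and $w'\sigma$ is not elliptic, contrary to (ii).

Now assume that $w\sigma$ is elliptic, and use the notation of \S\ref{setup}.
Choose an alcove $C$ at $y$ with $\delta(C,\psi C)\tau=w$, and write $C=gu\fa$ with $g\in P$ and $u\in{^MW_a}$.
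Then $u0=\ld$.
Put $v=\delta(g\fa,\psi(g\fa))$, and define $C',g',u',v'$ in the same way for $y'$.
Since $y$ is special, we can take $C$ in a rational apartment through $p$, and then
\begin{equation}
\label{unfolded}
w=u^{-1}v\psi(u)\tau.
\end{equation}
As $w\in\SW$, no wall through $\ld$ separates $u\fa$ from $v\psi(u)\fa$, so $v\in{^QW_M}$.
As $v\psi$ is elliptic, Lemma \ref{support} shows that $M'=M$ is maximal, and that $\ell(v),\ell(v')\geq r$.

We now count dimensions by folded galleries, as in \cite{GHKR}.
Let $t$ be the number of folds when a minimal gallery from $C'$ to $\psi C'$ is retracted from $g'\fa$.
The galleries from $u'\fa$ with the same folded image have one parameter for each fold and each crossing away from $\fa$.
Such crossings outnumber the other crossings by $\ell(v')$.
So the end alcoves form a subset $Z\subseteq P\psi(u')\fa$ of dimension $(\ell(w')+\ell(v')+t)/2$.
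The alcoves $hu'\fa$ with $h\in P$ and $\cL(h)\psi(u')\fa\in Z$ form a subset of $X_{w'}(\tau)$ of the same dimension.
By \eqref{dim}, $t=0$ and $\ell(v')=r$.
Hence \eqref{unfolded} also holds for $y'$, and $v'\in{^QW_M}$.

The direction of $y$ is a specialization of that of $y'$, and $\ell(v)\geq\ell(v')$.
So $v=v'$ by (E3).
Then $w$ and $w'$ are both the type of the polygon of $(v\psi,\ld)$, a contradiction.
\end{proof}

\section{The Case of $\PGL_n$}
\label{type A}
In \S\ref{type A} and \S\ref{other types} we assume that no component of $\mu$ is zero, so that $d=[F':F]$.
In this section $G'=\PGL_n$.
We lift each $\mu_i$ to $\Z^n$, and let $m$ be the sum of all entries.
Then $r=\gcd(m,n)-1$.
{\it Duality} means replacing every $\om_k$ by $\om_{n-k}$.

\subsection{Words}
The linear part of $\vph$ permutes the $nd$ coordinates.
The map $\vph$ has finite order if and only if $y_1$ has the same average on all cycles, and it is elliptic if and only if there is one cycle.
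In the elliptic case, reading $y_1$ along the cycle gives a cyclic {\it word} $(u_t)_{t\in\Z/nd}$.
With the factors suitably numbered, the words that occur are those with $(u_i,u_{i+d},\ldots)\in\Wt(\mu_i)$ for all $i$.

For $1\le j<n$, consider the {\it window sums} $\Sigma_t=u_t+\cdots+u_{t+jd-1}$, whose mean is $jm/n$.
The sequences $a(y_k)$ are exactly the sequences $\Sigma_{t+k}-h$ with $h\in\Z$.
So a valley amounts to an integer $h\geq jm/n$ and a pattern
$$\Sigma_t>h,\qquad\Sigma_{t+1}=\cdots=\Sigma_{t+l-1}=h,\qquad\Sigma_{t+l}>h.$$
For $l=1$ we also require that moving the amount $\Sigma_{t+1}-h$ from $u_{t+jd}$ to $u_t$ gives again a word for $\mu$.
We record a valley by its segment $[u_t,\ldots,u_{t+jd+l-1}]_j$.
In all our examples $h=\Sigma_{t+l}-1$.
Passing to complementary windows, a valley is also the same as a {\it peak}, for which all inequalities are reversed.
We write $[\,\cdots]^j$ for a peak with $h=\Sigma_{t+l}+1$.
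Exponents on entries denote repetition.

\subsection{Existence of Valleys}
\begin{prop}
\label{A necessary}
If $\mu$ has no valleys, then it is in list (a) of Theorem \ref{main thm}.
\end{prop}
\begin{proof}
{\it The case $d=1$.}
We may assume $n\geq3$ and, by duality, $0\le m\le n/2$.
Comparing partial sums shows that a cocharacter outside the list dominates a cocharacter $\nu$ in the following table, where zero entries are omitted.
$$
\begin{array}{c|c|l|l}
m&n&\nu&\text{valley}\\\hline
0&3&(2,-2)&[1,1]_1\\
0&\geq4&(1,1,-1,-1)&[0,1,0]_2\\
1&3&(3,-2)&[-1,3,-1]_2\\
1&4&(2,1,-1,-1)&[0,2,0]_2\\
1&\geq5&(1,1,1,-1,-1)&[0,1,1,0]_3\\
2&4,5&(2,1,-1)&[0,2,0]_2\\
2&\geq6&(1,1,1,-1)&[0,1,1,0]_3\\
3&\geq6&(2,1)&[1,1,1]_2\\
3&\geq6&(1,1,1,1,-1)&[1,1,0,1,1]_2\\
3&\geq9&(1,1,1)&[1,0,1,0,1]_3\\
\geq4&\geq2m&(1^m)&[1,1,0,1,1]_2
\end{array}
$$
Complete each segment so that the word, or the modified word if $l=1$, is a permutation of $\nu$.
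This gives a valley for $\nu$.

{\it The case $\mu=(\om_{k_1},\ldots,\om_{k_d})$ with $d\geq2$.}
Lift $\om_k$ to $(1^k,0^{n-k})$.
By duality, assume $m\le nd/2$.
If $d\geq4$, or if $d=3$ and $m\le n$, then $[1,0,1^{d-2},0,1]_1$ is a valley.

Let $d=3$, $m>n$ and $n\geq3$.
Use $[1^3,0,1^3]_1$ if all $k_i\geq2$, and $[0^3,1,0^3]^1$ if all $k_i\le n-2$.
Otherwise $\mu$ is $(\om_k,\om_1,\om_{n-1})$ up to order, and by duality we may now assume $k\le n/2$.
Lift $\om_{n-1}$ to $(0^{n-1},-1)$, so that $m=k$.
If $k\geq2$, then $[1,0^3,1,0^4,1]_2$ or its reverse is a valley, with the middle $1$ taken from $\om_1$.

Let $d=2$ and $k_1\geq k_2$.
If $k_2\geq2$, use $[1,1,0,1,1]_1$.
If $k_2=1$ and $\mu$ is not in the list, then $n\geq6$ and $2\le k_1\le n-3$.
Use $[1,0,0,1,0,0,1]_2$ if $2m\le n$.
Use $[0^4,1,0^4]^2$, with the $1$ taken from $\mu_2$, if $2m>n$ and $k_1\le n-4$.
For $k_1=n-3$, the dual $(\om_3,\om_{n-1})$, lifted so that $m=2$, has the valley $[1,0^3,1,0^3,1]_3$.

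{\it The case where $d\geq2$ and $\mu_1$ is not minuscule.}
Lift $\mu_1$ so that its sum $k_1$ satisfies $0\le k_1<n$.
Call $x\in\{0,1\}$ {\it movable} if two entries $x,x$ of $(1^{k_1},0^{n-k_1})$ can be replaced by $x+1,x-1$ within $\Wt(\mu_1)$.
A movable $x$ exists unless $n=2$ and $k_1=1$.
Consider the segment $x,u_2,\ldots,u_d,x$ with $j=1$, first with all $u_i$ maximal and then with all $u_i$ minimal.
If the two window sums differ by at least $2$, we get a valley or a peak.
Hence $d=2$ and $\mu_2=\om_k$ for some $k$.
The same two segments show that $x<m/n<x+1$, where $m=k_1+k$.

For $n=2$, it remains to treat $\mu_i=m_i\om_1$ with all $m_i$ odd.
If $m_2+\cdots+m_d\geq3$, then $[1,m_2,\ldots,m_d,0]_1$ is a valley.
Also $(3\om_1,\om_1,\om_1)$ has the valley $[1,0,3,0,1]_1$.
So $\mu=(m_1\om_1,\om_1)$.

Let $n\geq3$.
By duality assume that $m<n$, and that $k\le n/2$ if $k_1=0$.
Then $0$ is movable and $1$ is not.
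If $k\geq2$, use $[0,1,0,1,0]_2$ for $k_1=0$ and $[0,1,1,1,0]_2$ for $k_1\geq1$.
If $k=1$ and $1\le k_1\le n-3$, use $[0,1,1,0,0]_2$ for $2m\le n$ and $[0^5]^2$ for $2m>n$.
In these four segments the ends belong to $\mu_1$.
Two cases remain.
\begin{itemize}
\item Let $k=1$ and $k_1=n-2$.
After dualizing, $\mu_1$ has sum $2$, $\mu_2=(0^{n-1},-1)$, and $0$ is not movable.
If $\mu_1\neq2\om_1$, this forces $n=3$ and $\mu_1\succeq(2,1,-1)$.
Then $[0,-1,0]^1$ is a peak.
\item Let $k=1$ and $k_1=0$.
If $n\geq4$ and $\mu_1\succeq(1,1,0^{n-4},-1,-1)$, use $[0,1,1,0,0]_2$.
If $n=3$ and $\mu_1\succeq(2,-1,-1)$, use $[0,-1,1,-1,0]^1$.
Otherwise $\mu_1=\om_1+\om_{n-1}$, or $n=3$ and $\mu$ is dual to $(3\om_1,\om_2)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Cocharacters in the List}
\begin{prop}
\label{A sufficient}
Every $\mu$ in list (a) satisfies condition (3) of Theorem \ref{main thm2}.
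\end{prop}
\begin{proof}
It suffices to treat a set of cocharacters that dominate all the others.
We first exclude valleys for elliptic $\vph$.

{\it The first three lines of the list.}
Lift the terms $\om_{n-1}$ to $(0^{n-1},-1)$, so that $m\in\{0,1,2\}$.
The positive entries of a word add up to at most $1$ if $m=0$, and at most $2$ otherwise.
A window with sum greater than $h$ must attain this bound.
So it contains all positive entries and no negative one.
Such windows form an interval: they avoid the negative entry if $m\le1$, and they have length at most $nd/2$ if $m=2$.
By (V1), $l=1$.
Then $u_t=u_{t+jd}=0$, and the modified word violates the bound.

{\it The cases $\om_3$, $3\om_1$ and $(\om_2,\om_1)$.}
Here the entries are non-negative and $m=3$, so $h\in\{1,2\}$.
If $h=1$, then $j\le n/3$, and hence $jd\le2$.
Two windows with sum at least $2$ overlap, so they are adjacent and $jd=2$.
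Then $\mu$ is minuscule, contrary to (V1) and (V2).
If $h=2$, the complement of a window with sum $3$ is a run of at least $\lceil n/3\rceil d$ zeros.
For the listed $n$ there is no room for two separate runs of this size.
So $l=1$, and the modified word has a negative entry.

{\it The cases $4\om_1$, $5\om_1$ and $(3\om_1,\om_2)$ with $n=3$.}
We must exclude valleys and peaks with $j=1$.
For $d=1$, a valley needs two entries that are at least $3$.
A peak needs two zeros, and moving them apart gives a negative entry.
For $\mu=((3,0,0),(0,0,-1))$, a window with sum at least $2$ contains the only entry greater than $1$.
So a valley has length $1$ and belongs to the minuscule factor, contrary to (V2).
A peak must be $[0,-1,0]^1$, which creates a negative entry in the first factor.

{\it The cases $k\om_1$ and $(k\om_1,\om_1)$ with $n=2$.}
We have $\Sigma_t+\Sigma_{t+d}=m$.
So a valley requires $d=2$ and $l=1$, and belongs to the first factor.
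But then $\Sigma_t+\Sigma_{t+1}\le k+2=m+1<2(h+1)$.

Now let $\vph$ be non-elliptic, so that $r>0$.
In the first three lines with $m=0$, the non-zero entries lie in one cycle.
The argument above applies to the roots within this cycle.
Any other root takes at most two consecutive values on the polygon, so it is not a valley.
For $m=2$ there are two cycles of equal length with one $1$ each, and again every root takes at most two consecutive values.
For $\om_3$ with $n=6$ the period is at most $4$, whereas a valley for minuscule $\mu$ needs at least six terms $+,0,+,0,-,0$.
For $3\om_1$ with $n=3$, and for $n=2$, the sequences $a(y_k)$ have period at most $2$.
Thus there are no valleys.

By Theorem \ref{criterion}, it remains to compare barycenters when $r>0$ and $\mu$ is not minuscule.
\begin{itemize}
\item For $\om_1+\om_{n-1}$, a non-constant polygon is given by the length $e$ of the cycle containing $\pm1$ and the oriented distance $i$ between these entries.
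The non-zero coordinates of $p$ are $1-i/e$, repeated $i$ times, and $-i/e$, repeated $e-i$ times.
They determine $e$ and $i$.
\item For $3\om_1$ with $n=3$ there is one more polygon, with $p=(1,0,-1)$.
\item For $2\om_1$, a polygon is given by the distance $0\le i\le n/2$ between the two units.
The case of two cycles gives the same polygon as $i=n/2$.
The number $|p|^2+i(n-i)/n$ is independent of $i$.
\item For $k\om_1$ with $n=2$ we have $p=y_1/2$.
For $(k\om_1,\om_1)$ with $k$ odd, an elliptic polygon is given, up to a common sign, by two consecutive integers $\Sigma_t-m/2$ whose sum is $\pm1$.
The barycenter determines their absolute values, and hence the polygon.
For the only other polygon, the roots take non-integral values at $p$.\qedhere
\end{itemize}
\end{proof}

\section{The Remaining Groups}
\label{other types}
In this section $G'$ is not split of type $A$.
Let $\theta$ be its highest root.

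\subsection{Existence of Valleys}
\begin{lemm}
\label{restriction}
If $\mu$ has no valleys, then $d=1$.
\end{lemm}
\begin{proof}
Suppose that $d\geq2$.
Let $t_i$ be the affine node of the $i$-th factor, and let $O_i\neq\tS$ be its $\psi$-orbit.
Number the factors so that $\psi(t_{i-1})$ is in the $i$-th one.
We apply Lemma \ref{Coxeter} with $\ld=0$.
The element $t_{i-1}t_i$ shows that $O_{i-1}\neq O_i$.

Let $D_i$ be the component of $\tS\setminus O_{i-1}$ containing $t_i$.
It is stable under $\psi^d$, since either we remove leaves from a tree, or $\psi^d$ is a reflection of a cycle.
The group $W_{D_i}$ fixes $\psi0$.
So the longest element of $^SW_{D_i}$, which involves every node of $D_i$, is a Coxeter element.
Hence $D_i$ is of type $A$, and $\psi^d$ fixes each of its nodes.
In particular $\psi^d$ fixes every $t_i$, so $D_i$ is the complement of one special node in its factor.
Thus $G'$ is split of type $A$, a contradiction.
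\end{proof}

\begin{prop}
\label{other necessary}
If $\mu$ has no valleys, then $(G,\mu)$ is in list (b) or (c), or is $({^2A_2},\theta^\vee)$, or is of type $C_2$ with $\mu\succeq(\tfrac32,\hf)$.
\end{prop}
\begin{proof}
We have $d=1$.
Up to automorphisms, any other $\mu$ dominates a cocharacter $\nu$ in the following table.
In each line, $v$ and $\ld$ satisfy the hypotheses of Lemma \ref{Coxeter} with $v\psi\ld-\ld\in W_0\nu$, but $v$ is not a Coxeter element.
{\small
$$
\begin{array}{l|c|c|c|l}
G&\tau0&\nu&\ld&v\\\hline
{^2A_{n-1}}\ (n\geq4)&0&\theta^\vee&0&s_0s_1s_{n-1}\\
{^2A_2}&0&3\om_2&\theta^\vee&s_1s_2\\
B_n\ (n\geq3),\ D_n,\ {^2D_n},\ E_n,\ {^2E_6},\ F_4&0&\theta^\vee&0&\text{see below}\\
C_n&0&(1,1,0,\ldots)&0&s_0s_1s_0\\
{^3D_4}&0&\theta^\vee&\theta^\vee&s_2s_1s_3\\
G_2&0&\om_1&\theta^\vee&s_2s_1s_2\\\hline
{^2A_{n-1}}\ (n\geq3)&\om_1&\om_2+\om_{n-1}&0&s_0s_1\\
{^2A_3}&\om_2&2\om_3&0&s_0s_1s_2\\
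{^2A_{n-1}}\ (2\le k\le n-3)&\om_k&\om_k&0&s_0s_{n-1}\cdots s_{k+1}\\
B_n\ (n\geq3),\ D_n,\ {^2D_n}&\om_1&(1,1,1,0,\ldots)&0&s_0s_2s_1\\
C_3&\om_3&\om_1+\om_3&\theta^\vee&s_1s_2\\
C_n\ (n\geq4)&\om_n&\om_n&0&s_0s_1s_0\\
{^2D_4}&\om_4&\om_1+\om_3&s_2\theta^\vee&s_1s_4\\
D_5&\om_5&\om_1+\om_4&\theta^\vee&s_2s_3\\
D_n\ (\text{even }n\geq6),\ {^2D_n}\ (\text{odd }n\geq5)&\om_n&\om_n&0&s_0s_2s_3\cdots s_{n-2}\\
D_n\ (\text{odd }n\geq7),\ {^2D_n}\ (\text{even }n\geq6)&\om_n&\om_n&0&s_0s_2s_1\\
{^3D_4}&\om_1&\om_1&0&s_0s_2\psi^2(s_0)\\
E_6&\om_1&\om_1&\theta^\vee&s_2s_4s_5\\
{^2E_6}&\om_1&\om_1&0&s_0s_2s_4s_3\\
E_7&\om_7&\om_7&0&s_0s_1s_3s_4s_5
\end{array}
$$}
In the third line, $s_0$ is the first node $t_1$ of a proper $\sigma$-stable subdiagram $\{t_1,\ldots,t_k\}$ of type $B_k$ with $k\geq3$ or $D_k$ with $k\geq4$.
We take $v=t_1\cdots t_kt_{k-1}$ or $v=t_1\cdots t_kt_{k-2}$ respectively, so that $v0=s_00=\theta^\vee$.
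In the lines with $\ld=0$ and $\nu=\tau0$, the element $v$ avoids $\psi(s_0)$ and hence fixes $\psi0$.
The other lines are direct computations, using $\psi(u0)=\psi(u)\tau0$ for $u\in W_a$.
\end{proof}

\subsection{The Four Exceptional Pairs}
\begin{lemm}
\label{sporadic}
The pairs in list (c) satisfy condition (3) of Theorem \ref{main thm2}.
Each of their polygons is defined by an elliptic $\vph$.
\end{lemm}
\begin{proof}
For $(G_2,\om_2)$, the set $\Wt(\mu)$ consists of $0$ and the short coroots.
Up to conjugacy, the polygons are a point, a segment, a regular triangle and a regular hexagon.
They are defined by rotations, and their barycenters have different norms.
By (V1) a valley would have length $1$, and by (V2) it would give a weight longer than $\mu$.

In the other cases $y_1$ has coordinates $\pm\hf$, and the linear part of $\vph$ is a signed permutation.
The number of its negative cycles is odd for $^2D_4$ and even for $D_5$.
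So all cycles have length at most $4$.
Each coordinate of $y_k-p$ is a sequence with steps $\pm\hf$ and mean $0$, which is periodic or antiperiodic with respect to the length of its cycle.
Up to shift it is one of
\begin{gather*}
f_1=(\qt,-\qt),\qquad f_2=(\hf,0,-\hf,0),\qquad f_3=(\tfrac34,\qt,-\qt,-\tfrac34,-\qt,\qt),\\
f_4=(\hf,0,\hf,0,-\hf,0,-\hf,0),\qquad f_5=(1,\hf,0,-\hf,-1,-\hf,0,\hf).
\end{gather*}
These come from negative cycles of lengths $1,2,3,4,4$.
Any other cycle can be split into such cycles without changing the polygon or the parity.
This leaves the following polygons, each forming one conjugacy class:
$$
\begin{array}{ll}
C_3:&(f_1,f_1,f_1),\quad(f_2,f_1),\quad(f_3),\\
{^2D_4}:&(f_2,f_1,f_1),\quad(f_4),\quad(f_5),\\
D_5:&(f_2,f_1,f_1,f_1),\quad(f_4,f_1),\quad(f_5,f_1),\quad(f_3,f_2).
\end{array}
$$
In each line the barycenters have different norms.

If $a$ is a valley with gradient $\alpha$, then $\alpha(y_k-p)\geq1$ whenever $a(y_k)>0$.
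Write $f^{(i)}$ for a shift of $f$ by $\pm i$.
The sequences $\alpha(y_k-p)$ that reach $1$ are the following.
Each of $2f_2$, $2f_3$, $f_3+f_2$, $f_4+f_4^{(2)}$ and $f_5+f_1$ does so once per period.
Each of $f_3+f_3^{(1)}$, $f_5+f_5^{(1)}$ and $f_5+f_5^{(2)}$ does so on one interval, on which it is constant.
By (V1) and (V2), there are no valleys.
\end{proof}

\begin{prop}
\label{coarse}
The pairs in list (c) satisfy condition (i) of Theorem \ref{main thm}.
\end{prop}
\begin{proof}
By Theorem \ref{criterion} and Lemma \ref{sporadic}, we must recover $\beta(y)$ from the $\J$-stratum of $y\in X^0$.
We use the notation of \S\ref{setup}.
Since the polygons come from elliptic elements, $M$ is maximal.
Put $N=\tS\setminus M$.

Count the walls that strictly separate $0$ from the barycenter.
We find $\ell(z)=1$ for the hexagon and for the polygons involving $f_3$.
Then $z=s_0\notin M$.
We find $\ell(z)=2$ for $(f_5)$ and $\ell(z)=3$ for $(f_5,f_1)$.
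These two polygons have period $8$, which forces $M$ to be the orbit of the four end nodes.
So $z=s_2s_0$ and $z=s_3s_2s_0$ respectively.
In both cases $z$ is an initial segment of $w_Nw_M$, and $z0=w_Nw_M0$.
For all other polygons $z=1$.

By the proof of Proposition \ref{no valley} and \cite[Corollary 2.5]{Lusztig}, there is $g\in P$ with $g\ld=y$ such that $g\fa$ is opposite to all rational alcoves at $p$.
Let $C$ be a rational alcove and $C'$ its projection to the residue of $p$.
Then $u=\delta(C,g\fa)=\delta(C,C')w_M$ lies in $W_a^\psi$, and its right descent set is $M$.
We have $\ell(uz)=\ell(u)+\ell(z)$.
This is clear for $z=1$ and $z=s_0$.
In the other cases it holds because lengths add in the product $u\cdot w_Nw_M$, which is reduced in the infinite dihedral group $W_a^\psi$.
Hence $\pos(C,y)=uz0$.

It follows that the function $j\mapsto\inv(j0,y)$ on $\J^0$ is invariant under the maximal parahoric subgroup $P^\psi$.
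Its stabilizer is bounded, so it equals $P^\psi$.
Thus the $\J$-stratum determines $p$ and $M$.

For given $M$, at most one element $z\neq1$ occurs, and it remains to distinguish it from $1$.
If $z=s_0$, take $u=w_M$, so that $u0=0\neq uz0$.
Otherwise put $u_k=w_M(w_Nw_M)^k$, so that $u_kz0=u_{k+1}0$.
The norms $|u_k0|$ are unbounded, so $|u_kz0|\neq|u_k0|$ for some $k$.
\end{proof}

\section{Comparison of the Stratifications}
\label{comparison}
\subsection{Known Cases}
\begin{prop}
\label{known}
\begin{enumerate}[(1)]
\item The pairs in list (b) are of Coxeter type \cite{GH}, so they satisfy (ii).
They satisfy (i) by \cite[Theorem 3.4]{Gortz}.
\item Let $G'=\PGL_n$.
Assume either that $d=1$ and $\mu_1\neq5\om_1,5\om_2$ is in list (a), or that $\mu$ has depth less than $2$.
The latter means that $\mu_1+\cdots+\mu_d$ pairs to less than $2$ with every fundamental weight.
Then for each $w\in\SAdm(\mu)$ with $X_w(\tau)\neq\emptyset$, there is $v\in\LP(w)$ such that $\sigma^{-1}(v)^{-1}\bar wv$ is a $\sigma$-Coxeter element of a standard parabolic subgroup of $W_0$.
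See the main theorem of \cite{Sh2} and \cite[Theorem 3.11]{SV}.
\end{enumerate}
\end{prop}
Part (2) is not needed for the equivalence of (i) and (iii).

\subsection{Proof of the Main Theorem}
\begin{theo}
\label{main theo}
Theorem \ref{main thm} holds.
Moreover, (i) is equivalent to the same assertion for the fine $\J$-stratification.
\end{theo}
\begin{proof}
{\it Reduction.}
Let $e=[F':F]$, and write $G(L)=G'(L)^e$ with $\sigma$ shifting the factors.
If a component of $\mu$ is zero, two consecutive coordinates agree on $X$ and on $\J$.
Deleting the repeated coordinates preserves all three stratifications.
It also preserves (ii), because $\LP(w)$ is a product over the factors, with no condition where $w$ is trivial.
If $d=1$, this reduces us to $G'$ over $F'$.
In general, (ii) and the fine version of (i) depend only on the root datum, $\sigma$ and $\mu$, by Theorem \ref{criterion}.
So we may test them on the restrictions of $G'$ from the unramified extension of degree $de$ to its subfields of index $e$ and of index $d$.
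Thus they too are unchanged by the deletion.
For $d\geq2$ the original version of (i) follows the fine one: they agree if $G'=\PGL_n$, and both fail otherwise by Lemma \ref{restriction}.
We may therefore assume that $d=e$.

{\it Two special cases.}
For $({^2A_2},\theta^\vee)$ all polygons are regular, so there are no valleys, as for $G_2$.
By Proposition \ref{no valley}, the types that occur are $1$, $s_0$, $\vp^\mu s_1$ and $\vp^\mu s_2$.
So (ii) holds.
The last two types give hexagons whose barycenters are coroots, and hence conjugate.
So condition (3) of Theorem \ref{main thm2} fails.

Let $G$ be of type $C_2$ and $\mu=(\tfrac32,\hf)$.
As $\mu$ is regular, $\vp^\mu W_0\subseteq\SAdm(\mu)$.
The two rotations of order $4$ give the conjugate barycenters $(\hf,1)$ and $(1,-\hf)$, so (3) fails.
The element $\vp^\mu w_S$ has finite order, so its stratum is non-empty.
It has length $3$ and finite part $-1$, so (ii) fails as well.
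Both failures persist for larger $\mu$.

{\it Equivalence of (i) and (iii).}
Condition (i) implies its fine version.
That implies (iii) by Theorem \ref{criterion}, Propositions \ref{A necessary} and \ref{other necessary}, and the two special cases.
Conversely, (i) holds for list (a) by Proposition \ref{A sufficient} and \S\ref{J-str}, for list (b) by Proposition \ref{known}, and for list (c) by Proposition \ref{coarse}.

{\it Condition (ii).}
By Propositions \ref{ii}, \ref{A necessary} and \ref{other necessary} and the special cases, (ii) implies (iii) except for $({^2A_2},\theta^\vee)$.
Now assume (iii).
The types that occur are those of the polygons.
List (b) is covered by Proposition \ref{known}.

Consider list (a).
In the situation of Proposition \ref{known} (2), if the parabolic subgroup is proper, then $\supp(w\tau^{-1})\neq\tS$ by the non-emptiness criterion recalled in \cite[\S2.5]{Sh1}.
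Then $w$ is a $\sigma$-Coxeter element by Lemma \ref{Coxeter}.
So (ii) holds.
Three cases are not covered by this argument.
\begin{itemize}
\item For $5\om_1$ with $n=3$, each $\bar w$ is a $3$-cycle, hence a Coxeter element.
\item For $n=2$ and $d\le2$, either $w=\tau$, or $\bar w$ has length $1$ and is a $\sigma$-Coxeter element.
\item For $(3\om_1,\om_2)$ with $n=3$, the smaller cocharacters have depth less than $2$, and three polygons have $y_1\in W_0\mu$.
Their types are the elements $\vp^\mu\bar w$ for the $\sigma$-Coxeter elements $\bar w=(s_1s_2,1)$, $(s_1,s_2)$ and $(1,s_2s_1)$.
\end{itemize}

Finally consider list (c), whose polygons were counted in Lemma \ref{sporadic}.
The types are $\tau$, $s_0\tau$ and $\vp^\mu s_3s_2s_1$ for $C_3$, and $\tau$, $s_0\tau$ and $\vp^\mu s_4s_2s_1$ for $^2D_4$.
For $G_2$ they are $1$, $s_0$, $s_0s_2$ and $\vp^\mu s_2s_1$.
So (ii) holds in these cases.
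For $D_5$, the polygon $(f_3,f_2)$ has period $12$.
But $\tau$, $s_0\tau$ and the elements with positive Coxeter part have order dividing $8$.
So (ii) fails.
An element without positive Coxeter part in this case was already observed in \cite{SV}.
\end{proof}

\begin{rema}
\label{five}
For $\GL_3$, the proof of \cite[Theorem 7.2]{Sh1} uses that every unlisted cocharacter of degree $2$ modulo $3$ dominates $2\om_1+3\om_2$ modulo the center.
This fails for $5\om_1$, since $(4,2,-1)\not\pc(5,0,0)$.
The only non-empty Ekedahl-Oort stratum for $5\om_1$ beyond those for $3\om_1+\om_2$ is that of $\vp^{5\om_1}s_1s_2$.
\end{rema}

\begin{rema}
\label{nonadjoint}
The fine $\J$-stratification depends only on the adjoint group.
So Theorem \ref{main theo} settles the fine version of (i) for every unramified reductive group, and (iii) is always necessary for (i).
If $\J$ maps onto the corresponding group for $G_{\mathrm{ad}}$, for example if the center of $G$ is a split torus, then (iii) is also sufficient for (i).
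\end{rema}

\begin{thebibliography}{99}
\bibitem{Bedard} R. B\'edard, {\it On the Brauer liftings for modular representations}, J. Algebra 93 (1985).
\bibitem{CV} M. Chen and E. Viehmann, {\it Affine Deligne-Lusztig varieties and the action of $J$}, J. Algebraic Geom. 27 (2018).
\bibitem{Gortz} U. G\"ortz, {\it Stratifications of affine Deligne-Lusztig varieties}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, {\it Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{GH} U. G\"ortz and X. He, {\it Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. 3 (2015).
\bibitem{He07} X. He, {\it Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).
\bibitem{He09} X. He, {\it $G$-stable pieces and partial flag varieties}, Contemp. Math. 478 (2009).
\bibitem{Kempf} G. Kempf, {\it Instability in invariant theory}, Ann. of Math. 108 (1978).
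\bibitem{Lusztig} G. Lusztig, {\it Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).
\bibitem{Nie} S. Nie, {\it Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 10 (2022).
\bibitem{PWZ} R. Pink, T. Wedhorn and P. Ziegler, {\it Algebraic zip data}, Doc. Math. 16 (2011).
\bibitem{SSY} F. Schremmer, R. Shimada and Q. Yu, {\it Affine Deligne-Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.
\bibitem{SV} F. Schremmer and E. Viehmann, {\it Affine Deligne-Lusztig varieties beyond the minute case}, arXiv:2511.08879.
\bibitem{Sh1} R. Shimada, {\it The Ekedahl-Oort stratification and the semi-module stratification}, arXiv:2309.03371.
\bibitem{Sh2} R. Shimada, {\it Basic loci of positive Coxeter type for $\GL_n$}, arXiv:2402.13216.
\bibitem{Sh3} R. Shimada, {\it On $\J$-strata with parahoric stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.
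\bibitem{Totaro} B. Totaro, {\it Tensor products in $p$-adic Hodge theory}, Duke Math. J. 83 (1996).
\bibitem{Viehmann} E. Viehmann, {\it Truncations of level 1 of elements in the loop group of a reductive group}, Ann. of Math. 179 (2014).
\bibitem{BTJ} {\it The Bruhat-Tits stratification and the $\J$-stratifications of affine Deligne-Lusztig varieties}, preprint, arXiv:2612.40249.
\end{thebibliography}
\end{document}
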